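\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcounter{segno}[section]
\renewcommand{\thesegno}{\thesection.\arabic{segno}}
\newenvironment{segment}{\par\medskip\refstepcounter{segno}%
  \noindent\textbf{(\thesegno)}\ \ignorespaces}{\par\medskip}
\newenvironment{segproc}[1]{\textbf{#1.}\ \itshape\ignorespaces}{\par}
\newenvironment{proclamation}[1]{\par\medskip\noindent\textbf{#1.}\
  \itshape\ignorespaces}{\par\medskip}
\numberwithin{equation}{segno}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Oscr}{\mathscr{O}}
\newcommand{\Wscr}{\mathscr{W}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\Zbar}{\bar{Z}}
\newcommand{\zgbar}{\bar{\zeta}}
\newcommand{\tr}{^{\mathsf{T}}}
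\newcommand{\iso}{\overset{\sim}{\to}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\DR}{DR}

\begin{document}

\title{An elementary proof that the mod $p$ period morphism for
  principally polarized abelian varieties is faithfully flat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.}
We give a short proof of Wedhorn's theorem that the moduli space of
principally polarized abelian varieties in characteristic $p$ is
faithfully flat over the moduli space of symplectic $F$-zips. Flatness,
and even smoothness, comes from a linear differential equation.
Surjectivity comes from a degeneration of an arbitrary symplectic
$F$-zip to the superspecial one, which we find with Banach's fixed point
theorem. The proof works for all $p$ and uses neither Dieudonn\'e theory
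nor the classification of $F$-zips.

\section*{Introduction}

Fix a prime $p$ and an integer $g \geq 1$. We write $\Ascr_g$ for the
stack over $\FF_p$ of principally polarized abelian schemes
$(A,\lambda)$ of relative dimension $g$. For such a pair over a base
$S$, the vector bundle $M = H^1_{\DR}(A/S)$ is symplectic. The Hodge
filtration and the conjugate filtration are Lagrangian subbundles $C$
and $D$ of $M$, and the Cartier isomorphism yields
\[
\varphi_0\colon (M/C)^{(p)} \iso D, \qquad
\varphi_1\colon C^{(p)} \iso M/D.
\]
Data of this kind are the symplectic $F$-zips of type $(g,g)$ of Moonen
and Wedhorn \cite{MW}. They form an algebraic stack $\Zbar_g$, and de
Rham cohomology is a morphism $\zgbar\colon \Ascr_g \to \Zbar_g$. The
main theorem of \cite{We1} says that $\zgbar$ is faithfully flat. We
prove it in the following stronger form.

\begin{proclamation}{Theorem}
The morphism $\zgbar$ is smooth and surjective. In particular it is
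faithfully flat.
\end{proclamation}

As in \cite{We1}, one can combine the theorem with the codimension
formula of \cite{MW} to recover results of Oort \cite{Oo} on the
Ekedahl--Oort strata $\Ascr_g^u$.

\begin{proclamation}{Corollary}
For every $u = (\varepsilon_i) \in \{0,1\}^g$ the stratum $\Ascr^u_g$ is
non-empty and smooth of pure dimension
$\sum_{i=1}^g \varepsilon_i(g+1-i)$.
\end{proclamation}

The statements are known; what we offer is a simpler proof. In
\cite{We1} flatness is deduced from a valuative criterion for openness,
which is verified with Dieudonn\'e displays and Serre--Tate theory.
Viehmann and Wedhorn \cite{VW} completed this argument and extended it
to Shimura varieties of PEL type. Zhang \cite{Zh} proved smoothness for
Shimura varieties of Hodge type and $p > 2$. Further smoothness theorems
are in \cite{La}, \cite{LZ} and \cite{Sh}, and Madapusi and Youcis
\cite{MY} obtain smoothness and surjectivity in great generality from
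the theory of apertures. The principle behind our proof of smoothness,
that Frobenius is constant to first order while the Hodge filtration
moves freely, is not new. It is present in these works and in \cite{EG},
and for $g = 1$ it goes back to Igusa \cite{Ig}. We only reduce it to the
equation $dF = -\Omega F$, where $F$ is the matrix of $\varphi_0$ and
$\Omega$ is that of the Gauss--Manin connection.

For surjectivity we keep the plan of \cite{We1}: the image is open and
contains the superspecial point, so it suffices that every $F$-zip
specializes to that point. This fact is usually read off from the
classification of $F$-zips by elements of a Weyl group and from the
description of the closure relation (\cite{MW}, \cite{We2},
\cite{PWZ}~Theorems~1.3--1.5). Our main contribution is to replace this
theory by a direct argument of about one page. We construct the required
curve from the fixed point of a contraction on the space of real
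filtrations of a $g$-dimensional vector space. We know of no earlier
occurrence of this argument. The metric is that of Goldman and Iwahori
\cite{GI}, here for a trivially valued field. The idea of using that
Frobenius multiplies distances by $p$ appears, for Bruhat--Tits buildings
and Kisin varieties, in work of Pappas and Rapoport (\cite{PR}~\S6).

Besides the construction of $\zgbar$, the proof takes two classical facts
from the theory of abelian varieties: the Kodaira--Spencer isomorphism
for the smooth stack $\Ascr_g$, and the existence of a supersingular
elliptic curve.

\medskip

Section~1 collects some linear algebra. In Section~2 we describe
$\Zbar_g$ by matrices and state the two facts just mentioned. The
degeneration is constructed in Section~3. Section~4 proves the theorem
and the corollary.

\smallskip

\noindent{\itshape Notation}. Throughout, $k$ is an algebraically closed
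field of characteristic $p$. For a matrix $X$ we write $X\tr$ for its
transpose and $X^{(p)}$ for the matrix of the $p$-th powers of its
entries.

\section{Preliminaries from linear algebra}

\begin{segment}\label{defY}
Let $G = \Sp_{2g}$ be the symplectic group over $\FF_p$ of the form
$\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0\end{smallmatrix}\right)$. Let
$P \subset G$ be the subgroup of matrices whose upper right $g \times g$
block is zero, and let $l(h) \in \GL_g$ be the upper left block of
$h \in P$. For every $p$, the Lie algebra of $G_k$ is
\[
\gfr = \left\{ \begin{pmatrix} X_{11} & X_{12} \\ X_{21} & -X_{11}\tr
\end{pmatrix} \;\middle|\; X_{12},\, X_{21} \text{ symmetric} \right\},
\]
and the Lie algebra $\pfr$ of $P_k$ is given by $X_{12} = 0$.

Let $Y$ be the $\FF_p$-scheme of $2g \times g$ matrices
\[
F = \begin{pmatrix} \Phi \\ \Psi \end{pmatrix}
\quad\text{of rank $g$ such that $\Phi\tr\Psi$ is symmetric.}
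\]
We also write $F = (\Phi,\Psi)$. The conditions say that the columns of
$F$ are a basis of a Lagrangian subbundle.
\end{segment}

\begin{segment}\label{tangent}
\begin{segproc}{Lemma}
The scheme $Y$ is smooth, and its tangent space at $F \in Y(k)$ is
$\gfr F = \{XF \mid X \in \gfr\}$.
\end{segproc}

\begin{proof}
A basis of a Lagrangian subspace extends to a symplectic basis, so $G(k)$
acts transitively on $Y(k)$ by left multiplication. Thus we may assume
$F = (1,0)$. The open neighbourhood $\det\Phi \neq 0$ of this point is
parametrized by $(\Phi, X_{21}\Phi)$ with $\Phi$ invertible and $X_{21}$
symmetric. Hence it is smooth, and the tangent vectors at $F$ are the
pairs $(X_{11},X_{21})$ with $X_{21}$ symmetric.
\end{proof}
\end{segment}

\begin{segment}\label{transverse}
\begin{segproc}{Lemma}
For every $(\Phi,\Psi) \in Y(k)$ there is a symmetric matrix $B$ over $k$
such that $\Psi + B\Phi$ is invertible.
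\end{segproc}

\begin{proof}
For $l,m \in \GL_g(k)$ we may replace $(\Phi,\Psi,B)$ by
$(l^{-1}\Phi m,\, l\tr\Psi m,\, l\tr B l)$. So let
$\Phi = \left(\begin{smallmatrix} 1 & 0 \\ 0 & 0\end{smallmatrix}\right)$
in block form. The symmetry of $\Phi\tr\Psi$ gives
$\Psi = \left(\begin{smallmatrix} \Psi_{11} & 0 \\ \Psi_{21} & \Psi_{22}
\end{smallmatrix}\right)$, and then the rank condition shows that
$\Psi_{22}$ is invertible. Take for $B$ a scalar which is not an
eigenvalue of $-\Psi_{11}$.
\end{proof}
\end{segment}

\begin{segment}\label{weights}
A \emph{weight} on $k^g$ is a function
$w\colon k^g \to \RR \cup \{-\infty\}$ which takes the value $-\infty$
exactly at $0$ and satisfies
\[
w(cx) = w(x) \quad (c \in k^\times), \qquad
w(x+y) \leq \max\{w(x),w(y)\}.
\]
The subspaces $\{x \mid w(x) \leq r\}$ for $r \in \RR$ form a flag. If
the columns of $l \in \GL_g(k)$ are a basis adapted to this flag, and if
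$a_1,\dots,a_g$ are their weights, then
\begin{equation}\label{adapted}
w(lx) = \max\{a_i \mid x_i \neq 0\}.
\end{equation}
Here and below $\max\emptyset = -\infty$. In particular a weight takes
only finitely many values, so
\[
d(w,w') = \max_{x \neq 0} |w(x) - w'(x)|
\]
is a metric on the non-empty set $\Wscr$ of all weights. It is complete,
because the defining conditions pass to uniform limits on
$k^g \setminus \{0\}$.

The \emph{dual} of $w$ is
$w^\vee(y) = \max\{-w(x) \mid y\tr x \neq 0\}$. By \eqref{adapted} we
have
\begin{equation}\label{dualadapted}
w^\vee\bigl((l\tr)^{-1}y\bigr) = \max\{-a_i \mid y_i \neq 0\},
\end{equation}
so $w^\vee$ is again a weight. The definition shows that
$d(w^\vee,w'^\vee) \leq d(w,w')$.
\end{segment}

\section{The moduli spaces}

\begin{segment}\label{defzip}
A \emph{symplectic $F$-zip of type $(g,g)$} over an $\FF_p$-scheme $S$
consists of a vector bundle $M$ of rank $2g$ with a perfect alternating
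form, two Lagrangian subbundles $C$ and $D$, and isomorphisms
$\varphi_0\colon (M/C)^{(p)} \iso D$ and
$\varphi_1\colon C^{(p)} \iso M/D$ such that
$\langle \varphi_0 x, \varphi_1 y\rangle = \langle x,y\rangle$. On the
right we use the pull-back of the form by Frobenius. This condition
determines $\varphi_1$ and puts no restriction on $\varphi_0$, so we
forget $\varphi_1$. The stack of these objects is $\Zbar_g$.
\end{segment}

\begin{segment}\label{frames}
A \emph{frame} of such an $F$-zip is a symplectic basis
$e = (e_1,\dots,e_{2g})$ of $M$ whose last $g$ members span $C$. Frames
exist Zariski locally and form a right $P$-torsor. Given a frame, the
classes $\bar e_1,\dots,\bar e_g$ are a basis of $M/C$, and we define a
matrix $F$ by
\[
\varphi_0(1 \otimes \bar e_j) = \sum_{i=1}^{2g} e_i F_{ij}.
\]
Then $F \in Y(S)$. Conversely, every $F \in Y(S)$ defines a framed
$F$-zip by this formula, with $D$ the image of $\varphi_0$. So $Y$
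classifies framed $F$-zips, and $Y \to \Zbar_g$ is a $P$-torsor.
Replacing $e$ by $eh$ replaces $F$ by
\begin{equation}\label{action}
F * h = h^{-1}\, F\, l(h)^{(p)}.
\end{equation}
The isomorphism classes of $F$-zips over $k$ are therefore the
$P(k)$-orbits in $Y(k)$. Taking for $h$ the matrices
$\diag(l,(l\tr)^{-1})$ and
$\left(\begin{smallmatrix} 1 & 0 \\ -B & 1\end{smallmatrix}\right)$, we
see that the following two operations preserve each orbit:
\begin{align}
(\Phi,\Psi) &\mapsto (l^{-1}\Phi\, l^{(p)},\ l\tr\Psi\, l^{(p)}),
  && l \in \GL_g(k), \label{levi}\\
(\Phi,\Psi) &\mapsto (\Phi,\ \Psi + B\Phi),
  && B = B\tr. \label{unip}
\end{align}
The pair $(\Phi,\Psi)$ is a matrix form of the Hasse--Witt triples of
Moonen \cite{Mo}. We call it \emph{superspecial} if $\Phi = 0$, that is,
if $C = D$.
\end{segment}

\begin{segment}\label{oneorbit}
\begin{segproc}{Lemma}
The superspecial points of $Y(k)$ lie in a single orbit.
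\end{segproc}

\begin{proof}
This is Lang's argument. The points in question are the $(0,\Psi)$ with
$\Psi \in \GL_g(k)$. The morphism $\GL_{g,k} \to \GL_{g,k}$,
$l \mapsto l\tr\Psi\, l^{(p)}$, has the bijective differential
$X \mapsto X\tr\Psi\, l^{(p)}$ at $l$, so its image is open. As
$\GL_{g,k}$ is irreducible, the images for any two $\Psi$ meet. Now use
\eqref{levi}.
\end{proof}
\end{segment}

\begin{segment}\label{derham}
For the $F$-zip of $(A,\lambda) \in \Ascr_g(S)$ with $S$ affine we have
$M/C = H^1(A,\Oscr_A)$, and $\varphi_0$ is induced by the $p$-th power
map $\Oscr_A \to \ker(d\colon \Oscr_A \to \Omega^1_{A/S})$. Explicitly, if
$x \in H^1(A,\Oscr_A)$ is the class of a \v{C}ech cocycle
$(u_{\alpha\beta})$, then $\varphi_0(1 \otimes x)$ is the class of the
\v{C}ech--de Rham cocycle $((u_{\alpha\beta}^p),0)$.

In particular $\Phi$ is the matrix of Frobenius on $H^1(A,\Oscr_A)$.
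There exists an elliptic curve $E$ over $k$ for which Frobenius vanishes
on $H^1(E,\Oscr_E)$ (\cite{Ha}~IV,~\S4). The $F$-zip of $E^g$, with the
product polarization, is then superspecial.
\end{segment}

\begin{segment}\label{KS}
The Deligne--Mumford stack $\Ascr_g$ is smooth of dimension $g(g+1)/2$.
Let $S \to \Ascr_g \otimes k$ be \'etale, with $S$ an affine scheme over
which the $F$-zip has a frame $e$. Such morphisms cover
$\Ascr_g \otimes k$. The Gauss--Manin connection
$\nabla\colon M \to M \otimes \Omega^1_{S/k}$ respects the symplectic
form, so that
\[
\nabla e = e\,\Omega
\]
for a $\gfr$-valued $1$-form $\Omega$ on $S$. Its upper right block
$\Omega_{12}$ is the matrix of the Kodaira--Spencer map
$C \to (M/C) \otimes \Omega^1_{S/k}$. The \emph{Kodaira--Spencer
isomorphism} states that, for every $s \in S(k)$, the map
$v \mapsto \Omega_{12}(v)$ is a bijection from $T_sS$ to the space of
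symmetric $g \times g$ matrices. This holds in every characteristic
(\cite{FC}~III,~\S9; see also \cite{Fo}~\S5, where frames are called
symplectic-Hodge bases). We use it in the form
\begin{equation}\label{KSsum}
\Omega(T_sS) + \pfr = \gfr.
\end{equation}
\end{segment}

\section{Degeneration of symplectic $F$-zips}

\begin{segment}\label{degenerate}
\begin{segproc}{Proposition}
For every $F \in Y(k)$ there is a morphism $\gamma\colon \AA^1_k \to Y_k$
such that $\gamma(t)$ lies in the orbit of $F$ for all $t \in k^\times$
and $\gamma(0)$ is superspecial.
\end{segproc}

\smallskip

The idea is to rescale $F$ by \eqref{levi} to a matrix
$(t^n\Phi(t),\Psi(t))$ with $n > 0$, in such a way that
$(\Phi(t),\Psi(t))$ still has rank $g$ at $t = 0$. Operation \eqref{unip}
then makes the second block invertible at $t = 0$. The next lemma
provides the exponents for the rescaling.
\end{segment}

\begin{segment}\label{balance}
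\begin{segproc}{Lemma}
Every orbit in $Y(k)$ contains a matrix $F$ for which there are
$a_1,\dots,a_g \in \QQ$ such that, with
\[
(c_1,\dots,c_{2g}) = (a_1+1,\dots,a_g+1,\,-a_1,\dots,-a_g),
\]
we have
\begin{equation}\label{balanced}
\max\{pa_j \mid y_j \neq 0\} = \max\{c_i \mid (Fy)_i \neq 0\}
\qquad\text{for all $y \in k^g$.}
\end{equation}
\end{segproc}

\begin{proof}
Choose any point $(\Phi,\Psi)$ of the orbit. For $w \in \Wscr$ put
\[
(Tw)(x) = \frac{1}{p}\,
\max\bigl\{\, w(\Phi x^{(p)}) + 1,\ w^\vee(\Psi x^{(p)}) \,\bigr\}.
\]
This is a weight, because $x \mapsto x^{(p)}$ is semilinear and bijective
and $(\Phi,\Psi)$ has rank $g$. By (\ref{weights}) we have
$d(Tw,Tw') \leq \frac{1}{p}\, d(w,w')$. So Banach's fixed point theorem
gives a weight $w$ with $Tw = w$.

Choose $l$ and $a_1,\dots,a_g \in \RR$ for $w$ as in \eqref{adapted}, and
let $F = (\Phi',\Psi')$ be the transform of $(\Phi,\Psi)$ by $l$ under
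\eqref{levi}. For $y = x^{(p)}$ the equation $w(lx) = (Tw)(lx)$ reads
\[
p\,w(lx) = \max\bigl\{\, w(l\Phi'y) + 1,\
w^\vee\bigl((l\tr)^{-1}\Psi'y\bigr) \,\bigr\}.
\]
By \eqref{adapted} and \eqref{dualadapted} this is \eqref{balanced}.

It remains to see that $a = (a_j)$ is rational. Applying \eqref{balanced}
to the standard basis vectors shows that each $pa_j$ equals some $c_i$.
Hence $(p - N)a \in \ZZ^g$ for a matrix $N$ which has exactly one
non-zero entry, equal to $\pm 1$, in each row. Such a matrix does not
increase the maximum norm on $\RR^g$, so $p - N$ is invertible and
$a \in \QQ^g$.
\end{proof}
\end{segment}

\begin{segment}
{\it Proof of} (\ref{degenerate}). We may assume that $F = (\Phi,\Psi)$
is as in (\ref{balance}). Choose an integer $n > 0$ such that all $na_j$
are integers, and define $F(t) = (\Phi(t),\Psi(t))$ by
\[
F(t)_{ij} = t^{\,n(pa_j - c_i)}\, F_{ij}.
\]
By \eqref{balanced}, $F_{ij} \neq 0$ implies $c_i \leq pa_j$. So $F(t)$
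has entries in $k[t]$. For $t \in k^\times$, operation \eqref{levi} with
$l = \diag(t^{na_1},\dots,t^{na_g})$ transforms $F$ into
\begin{equation}\label{rescaled}
\bigl(t^n\Phi(t),\ \Psi(t)\bigr).
\end{equation}

We claim that $F(0) \in Y(k)$. The matrix $\Phi(t)\tr\Psi(t)$ is
symmetric for $t \neq 0$ by \eqref{rescaled}, hence also for $t = 0$. To
check the rank, let $y \neq 0$. By \eqref{balanced} there is an index $i$
with $(Fy)_i \neq 0$ and $c_i = \max\{pa_j \mid y_j \neq 0\}$. For every
$j$ with $F_{ij}y_j \neq 0$ we get $c_i \leq pa_j \leq c_i$, and so
$F(0)_{ij} = F_{ij}$. Thus $(F(0)y)_i = (Fy)_i \neq 0$, which proves the
claim.

By (\ref{transverse}) there is a symmetric matrix $B$ such that
$\Psi(0) + B\Phi(0)$ is invertible. Put
\[
\gamma(t) = \bigl(t^n\Phi(t),\ \Psi(t) + B\Phi(t)\bigr).
\]
For $t \neq 0$ this arises from \eqref{rescaled} by operation
\eqref{unip} with the symmetric matrix $t^{-n}B$, so it lies in the orbit
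of $F$. Finally $\gamma(0) = (0,\ \Psi(0) + B\Phi(0))$ is a superspecial
point of $Y(k)$. \qed
\end{segment}

\section{Smoothness and surjectivity of the mod $p$ period morphism}

\begin{segment}\label{ode}
Let $S$, $e$ and $\Omega$ be as in (\ref{KS}). Let $\pi\colon A \to S$ be
the abelian scheme, and let $F\colon S \to Y_k$ be the matrix of its
framed $F$-zip.

\begin{proclamation}{Lemma}
We have $dF = -\Omega F$.
\end{proclamation}

\begin{proof}
By its construction \cite{KO}, $\nabla$ is the connecting homomorphism of
the exact sequence
\[
0 \to \pi^*\Omega^1_{S/k} \otimes \Omega^{\bullet-1}_{A/S}
\to \Omega^\bullet_{A/k}/K \to \Omega^\bullet_{A/S} \to 0,
\]
where $K$ is the ideal generated by $\pi^*\Omega^2_{S/k}$. It therefore
kills every class which comes from $H^1_{\DR}(A/k)$. The cocycles
$((u^p_{\alpha\beta}),0)$ of (\ref{derham}) are cocycles for
$\Omega^\bullet_{A/k}$, since $d(u_{\alpha\beta}^p)$ vanishes in
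$\Omega^1_{A/k}$. So the sections $\varphi_0(1 \otimes \bar e_j)$ are
horizontal. They are the entries of the row $eF$, whence
$0 = \nabla(eF) = e\,(\Omega F + dF)$.
\end{proof}
\end{segment}

\begin{segment}\label{main}
\begin{segproc}{Theorem}
The morphism $\zgbar\colon \Ascr_g \to \Zbar_g$ is smooth and surjective,
hence faithfully flat.
\end{segproc}

\begin{proof}
Both properties can be checked after base change along the faithfully
flat morphism $Y_k \to \Zbar_g$. For $S$ as in (\ref{KS}), the frame $e$
identifies $S \times_{\Zbar_g} Y$ with $S \times P$, and the projection
to $Y_k$ becomes
\[
\zeta_S\colon S \times P \to Y_k, \qquad (s,h) \mapsto F(s) * h.
\]
We must show that each $\zeta_S$ is smooth and that their images cover
$Y_k$.

Since $h \mapsto l(h)^{(p)}$ has differential zero, \eqref{action} and
(\ref{ode}) show that the tangent map of $\zeta_S$ at a $k$-point $(s,1)$
is
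\[
T_sS \oplus \pfr \to T_{F(s)}Y_k, \qquad
(v,X) \mapsto -\bigl(\Omega(v) + X\bigr)F(s).
\]
It is surjective by \eqref{KSsum} and (\ref{tangent}). As $\zeta_S$ is
$P$-equivariant, its tangent map is surjective at every $k$-point. Source
and target are smooth over $k$, so $\zeta_S$ is smooth.

The union $U \subset Y_k$ of the images of all $\zeta_S$ is therefore
open, and it is $P$-stable. It contains a superspecial point by
(\ref{derham}), hence all of them by (\ref{oneorbit}). Given any point of
$Y(k)$, choose a curve $\gamma$ for it as in (\ref{degenerate}). The open
set $\gamma^{-1}(U) \subset \AA^1_k$ contains $0$, so it contains some
$t \in k^\times$. Thus $U$ meets the orbit of the given point, and so
contains that point. An open subset of $Y_k$ which contains $Y(k)$ is all
of $Y_k$.
\end{proof}
\end{segment}

\begin{segment}
The theorem covers the other forms in which the result is stated. In
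\cite{We1} the stack $\Zbar_g$ is presented as the quotient by
$\Sp_{2g}$ of the variety $Z_J$ of $F$-zip structures on a fixed
symplectic space. The morphism $\zeta\colon \Ascr_0^\# \to Z_J$ studied
there is the base change of $\zgbar$ to $Z_J$, so it is smooth and
surjective.

If one works with $\GSp_{2g}$ instead, the form on $M$ takes values in a
line bundle $L$ which is equipped with an isomorphism $L^{(p)} \iso L$.
The generators of $L$ fixed by this isomorphism form an
$\FF_p^\times$-torsor, and the choice of one of them gives an object of
$\Zbar_g$. Hence $\Zbar_g$ is a finite \'etale covering of the
corresponding stack for $\GSp_{2g}$, and the morphism from $\Ascr_g$ to
that stack is smooth and surjective as well.
\end{segment}

\begin{segment}
{\it Proof of the corollary}. Only here do we use the classification of
\cite{MW}, in the form recalled in the introduction of \cite{We1}: the
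isomorphism classes of symplectic $F$-zips of type $(g,g)$ over $k$ are
indexed by the tuples $u = (\varepsilon_i) \in \{0,1\}^g$, and the class
$u$ has codimension
\[
g(g+1)/2 - \sum_{i=1}^g \varepsilon_i(g+1-i)
\]
in $\Zbar_g \otimes k$. This class is the quotient by $P$ of an orbit in
$Y_k$, which is smooth and irreducible. The stratum $\Ascr^u_g$ is its
inverse image under $\zgbar$. By (\ref{main}) the stratum is non-empty,
smooth, and of the same codimension at each of its points. Now use
$\dim \Ascr_g = g(g+1)/2$. \qed
\end{segment}

\begin{thebibliography}{PWZ}

\bibitem[EG]{EG} T.~Ekedahl, G.~van der Geer: {\it Cycle classes of the
E-O stratification on the moduli of abelian varieties}, in: Algebra,
Arithmetic, and Geometry, Vol.~I, Progr.\ Math.\ {\bf 269},
Birkh\"auser, 2009, 567--636.

\bibitem[FC]{FC} G.~Faltings, C.-L.~Chai: {\it Degeneration of Abelian
Varieties}, Ergebnisse der Math.\ (3) {\bf 22}, Springer, 1990.

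\bibitem[Fo]{Fo} T.~J.~Fonseca: {\it Higher Ramanujan equations I: moduli
stacks of abelian varieties and higher Ramanujan vector fields},
arXiv:1612.05081.

\bibitem[GI]{GI} O.~Goldman, N.~Iwahori: {\it The space of
$\mathfrak{p}$-adic norms}, Acta Math.\ {\bf 109} (1963), 137--177.

\bibitem[Ha]{Ha} R.~Hartshorne: {\it Algebraic Geometry}, Graduate Texts
in Math.\ {\bf 52}, Springer, 1977.

\bibitem[Ig]{Ig} J.~Igusa: {\it Class number of a definite quaternion
with prime discriminant}, Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.\ {\bf 44}
(1958), 312--314.

\bibitem[KO]{KO} N.~Katz, T.~Oda: {\it On the differentiation of De Rham
cohomology classes with respect to parameters}, J.~Math.\ Kyoto Univ.\
{\bf 8} (1968), 199--213.

\bibitem[La]{La} E.~Lau: {\it Smoothness of the truncated display
functor}, J.~Amer.\ Math.\ Soc.\ {\bf 26} (2013), 129--165.

\bibitem[LZ]{LZ} E.~Lau, T.~Zink: {\it Truncated Barsotti--Tate groups
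and displays}, arXiv:1412.3032.

\bibitem[MY]{MY} K.~Madapusi, A.~Youcis: {\it On canonicity for integral
models of Shimura varieties with hyperspecial level}, arXiv:2604.06442.

\bibitem[Mo]{Mo} B.~Moonen: {\it Computing discrete invariants of
varieties in positive characteristic. I. Ekedahl--Oort types of curves},
arXiv:2202.08050.

\bibitem[MW]{MW} B.~Moonen, T.~Wedhorn: {\it Discrete invariants of
varieties in positive characteristic}, Int.\ Math.\ Res.\ Not.\ 2004,
no.~72, 3855--3903.

\bibitem[Oo]{Oo} F.~Oort: {\it A stratification of a moduli space of
abelian varieties}, in: Moduli of Abelian Varieties, Progr.\ Math.\
{\bf 195}, Birkh\"auser, 2001, 345--416.

\bibitem[PR]{PR} G.~Pappas, M.~Rapoport: {\it $\Phi$-modules and
coefficient spaces}, Mosc.\ Math.~J.\ {\bf 9} (2009), 625--663.

\bibitem[PWZ]{PWZ} R.~Pink, T.~Wedhorn, P.~Ziegler: {\it Algebraic zip
data}, Doc.\ Math.\ {\bf 16} (2011), 253--300.

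\bibitem[Sh]{Sh} X.~Shen: {\it De Rham $F$-gauges and Shimura varieties},
arXiv:2403.01899.

\bibitem[VW]{VW} E.~Viehmann, T.~Wedhorn: {\it Ekedahl--Oort and Newton
strata for Shimura varieties of PEL type}, Math.\ Ann.\ {\bf 356} (2013),
1493--1550.

\bibitem[We1]{We1} T.~Wedhorn: {\it Flatness of the mod $p$ period
morphism for the moduli space of principally polarized abelian
varieties}, arXiv:math/0507177.

\bibitem[We2]{We2} T.~Wedhorn: {\it Specialization of $F$-zips},
arXiv:math/0507175.

\bibitem[Zh]{Zh} C.~Zhang: {\it Ekedahl--Oort strata for good reductions
of Shimura varieties of Hodge type}, Canad.\ J.\ Math.\ {\bf 70} (2018),
451--480.

\end{thebibliography}
\end{document}
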